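\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,microtype}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}

\title[The central limit theorem for the Betti numbers of $\overline{\mathcal M}_{g,n}$]{A short proof of the central limit theorem for the Betti numbers of $\overline{\mathcal M}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
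Choi and Kiem proved that, for fixed $g\ge1$, the Betti numbers of $\overline{\mathcal M}_{g,n}$ and of the all-light Hassett space $\overline{\mathcal M}_{g,0|n}$ become Gaussian as $n\to\infty$. We give a shorter proof, with the same variance expansions and the same rate of convergence. We root each dual graph at the first marking and keep the two end components of each rational chain. The discarded components then split off as tori, so no equivariant cohomology is needed and genus one is not a special case. One residue calculation treats both spaces and replaces singularity analysis. The asymptotic formulas for individual even Betti numbers and for Euler characteristics follow as well.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The Betti numbers of the moduli spaces $\Mbar_{g,n}$ of stable pointed curves are known for all $n$ only when the genus is very small. They were determined in genus zero by Keel, Getzler and Manin \cite{Keel,Getzler0,Manin}, and in genus one by Getzler \cite{Getzler1}. Recent formulas in genera one and two are due to Kiem \cite{Kiem1,Kiem2}. Their limiting shape, however, is known in every genus. Choi and Kiem showed that it is Gaussian, first for $g=0$ \cite{CK0} and then for all $g\ge1$ \cite{CK}. The purpose of this paper is to simplify the proof in positive genus.

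We fix $g\ge1$, work over $\mathbb C$ with rational cohomology, and allow all implied constants to depend on $g$. As in \cite{CK}, the \emph{heavy} space $\Mbar_{g,n}$ is studied together with the \emph{light} space
\[
 \Mbar_{g,0|n}=\Mbar_{g,(1/n,\ldots,1/n)}
\]
of Hassett \cite{Hassett}, in which markings are free to collide. Each is a smooth proper Deligne--Mumford stack of dimension $d_n=n+3g-3$. The letters $H$ and $L$ refer to the heavy and the light space.

\subsection{Gaussian limit laws}
For $J\in\{H,L\}$, let $X^J_n$ be a random variable such that $\mathbb P(X_n^J=k)$ is proportional to the Betti number $b_{2k}$ of the corresponding space. Its mean is $d_n/2$, by Poincar\'e duality. Write $\Phi$ for the standard normal distribution function, and put
\[
 \nu=\frac{3-e}{6(e-2)}.
\]
Our goal is the first main theorem of \cite{CK}, which appears there as Theorem~4.3 and Corollary~4.4.

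\begin{maintheorem}[Central limit theorem]\label{main:clt}
For every $g\ge1$, as $n\to\infty$,
\[
 \Var(X^H_n)=\nu n+\frac{(g-1)(11-4e)}{12(e-2)}+O(n^{-1/2}),\qquad
 \Var(X^L_n)=\frac{n-g+1}{12}+O(n^{-1}),
\]
and for both values of $J$,
\[
 \sup_{x\in\mathbb R}\left|\mathbb P\left(\frac{X^J_n-d_n/2}{\sqrt{\Var(X^J_n)}}\le x\right)-\Phi(x)\right|=O(n^{-1/2}).
\]
If all the Betti numbers $b_j$ are used, with $j$ as the value of the random variable, these statements remain true after the mean is doubled and the variance expansions are multiplied by $4$.
\end{maintheorem}

Two more results of Choi and Kiem \cite[Corollaries~5.4 and~4.6]{CK} follow with little extra work. To state them for all $g\ge1$ at once, let
\[
 \kappa_g=\sum_\Lambda\frac1{|\Aut\Lambda|}>0,
\]
where $\Lambda$ runs over the connected trivalent graphs with one leg and first Betti number $g$. Loops and multiple edges are permitted, and the leg counts toward the valency. For $t$ near $1$, define the nonvanishing holomorphic functions
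\begin{equation}\label{eq:constants}
\begin{gathered}
 \tau=\frac{\log t}{t-1},\qquad \rho=e^{\tau}-1-\frac1t,\\
 A_g(t)=\frac{\kappa_g}{(3g-3)!}\bigl(te^{2\tau}\tau^3\bigr)^{1-g},\qquad
 C_g(t)=\frac{\kappa_g}{2\,\Gamma\bigl(\frac{3g-1}2\bigr)}\left(\frac{te^{-\tau}}{(2\rho)^3}\right)^{\frac{g-1}2},
\end{gathered}
\end{equation}
using principal branches. At $t=1$ we have $\tau=1$ and $\rho=e-2$. By Remark~\ref{rem:constants}, $A_g$ and $C_g$ are the amplitudes of \cite{CK}.

\begin{maintheorem}[Individual Betti numbers]\label{main:betti}
For every $g\ge1$, with $x=k-d_n/2$ and with errors uniform in $k\in\mathbb Z$,
\begin{align*}
 b_{2k}(\Mbar_{g,n})&=\frac{C_g(1)}{\sqrt{2\pi\nu}}\,n!\,(e-2)^{-n}n^{\frac{3g-6}2}\Bigl[e^{-x^2/(2\nu n)}+O(n^{-1/2})\Bigr],\\
 b_{2k}(\Mbar_{g,0|n})&=\sqrt{\frac6\pi}\,A_g(1)\,n!\,n^{\frac{6g-9}2}\Bigl[e^{-6x^2/n}+O(n^{-1})\Bigr].
\end{align*}
\end{maintheorem}

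\begin{maincorollary}[Euler characteristics]\label{main:euler}
For every $g\ge1$,
\[
 \frac{\chi(\Mbar_{g,0|n})}{\chi(\Mbar_{g,n})}
 =\frac{2\,\Gamma\bigl(\frac{3g-1}2\bigr)}{(3g-3)!}\left(\frac{2(e-2)n}{e}\right)^{\frac{3g-3}2}(e-2)^n\bigl(1+O(n^{-1/2})\bigr).
\]
\end{maincorollary}

We do not reprove the results of \cite{CK} on tautological classes, off-diagonal Hodge numbers or ultra-log-concavity.

\subsection{Method}
The overall plan is that of \cite{CK}: find the dominant singularity of the light generating series, pass to the heavy series by the substitution of Kannan, Serpente and Yun \cite{KSY}, and apply Hwang's quasi-powers theorem \cite{Hwang}. Three parts of the original proof can be removed.

\begin{enumerate}
\item \emph{Equivariant cohomology.} A graph automorphism can reverse an edge. For this reason \cite{CK} averages equivariant Hodge--Deligne polynomials, and uses the equivariant cohomology of Losev--Manin spaces computed in \cite{BM}. We keep the first and last component of each rational chain. They carry different labels, so no automorphism moves or reverses what lies between them, and that part splits off as a torus.
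\item \emph{The separate argument in genus one.} In \cite{CK} this case has a logarithmic singularity and rests on the formulas of \cite{Kiem1}, which use Eichler--Shimura theory. We root the graph at the first marking, which amounts to differentiating the series. The result has a pole of order $3g-2$ for every $g\ge1$.
\item \emph{Singularity analysis.} In \cite{CK} the substitution is inverted, the inverse is continued to a family of $\Delta$-domains, and a uniform transfer theorem is applied. We stay in the light variable, where both Poincar\'e polynomials are residues. The main terms then come from the binomial theorem.
\end{enumerate}

Two short steps are borrowed, and we include their proofs. Lemma~\ref{lem:bound} is the argument of \cite[Lemma~3.8]{CK}. Proposition~\ref{prop:substitution} is the argument of \cite{KSY}, combined with the genus-zero equation of \cite{Getzler0,Manin}. Beyond standard facts on moduli of curves and their cohomology, the only result we quote without proof is Hwang's theorem.

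The new steps also have antecedents. Counting graphs by pruning trees and shortening paths goes back to Wright \cite{Wright}, and equivariant graph sums for moduli of curves are developed in \cite{KS,Kiem2}. In genus one, Kiem \cite{Kiem1} forgets all markings but the first and uses the rigidity of long labeled cycles. The closest work after \cite{CK} is that of Cotti. He obtains the leading term of Corollary~\ref{main:euler} in \cite{Cotti1}. In \cite{Cotti2} he expresses the light series of any motivic measure through chain factors and residual quotient families, without a fixed-locus formula. The idea of avoiding traces therefore already occurs there, and Proposition~\ref{prop:pole} is a rooted decomposition in the same spirit. According to its abstract, \cite{Cotti2} derives asymptotics for positive real values of the Lefschetz class and treats genus one separately. The proof of Theorem~\ref{main:clt} uses estimates that are uniform in a complex parameter. Our analytic devices, Lagrange inversion and the subtraction of singular parts, are classical \cite{FS}.

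\subsection{Layout}
Section~\ref{sec:preliminaries} recalls the two general tools. Section~\ref{sec:series} contains the geometry. Theorem~\ref{main:clt} and Corollary~\ref{main:euler} are proved in Section~\ref{sec:clt}, and Theorem~\ref{main:betti} in Section~\ref{sec:local}.

\section{Preliminaries}\label{sec:preliminaries}
We state here the facts from Hodge theory and probability that will be used.

\subsection{Virtual Poincar\'e polynomials}
For a separated Deligne--Mumford stack $Y$ of finite type, set
\[
 P(Y)=\sum_{i,k}(-1)^{i+k}\dim\operatorname{Gr}^W_kH^i_c(Y)\,q^k,\qquad b_c(Y)=\sum_i\dim H^i_c(Y).
\]
Throughout the paper, $t=q^2$. The polynomial $P(Y)$ is additive over finite stratifications and multiplicative on products, and it is the usual Poincar\'e polynomial when $Y$ is smooth and proper \cite{Deligne}. For example, $\mathbb P^1$ with $d$ points removed has $P=t+1-d$. The weights lie between $0$ and $2\dim Y$, and the cohomology of a quotient by a finite group $A$ is the invariant part. Hence
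\begin{equation}\label{eq:crude}
 |P(Y)|\le b_c(Y)\max(1,|t|)^{\dim Y}\quad(q\in\mathbb C),\qquad b_c([Y/A])\le b_c(Y).
\end{equation}

\subsection{Quasi-powers}
The following is Hwang's theorem \cite{Hwang}, in the form of \cite[Theorem~IX.8]{FS}.

\begin{theorem}\label{thm:hwang}
Let $Y_n$ be random variables with values in $\mathbb Z_{\ge0}$ such that
\begin{equation}\label{eq:quasi}
 \mathbb E\,e^{sY_n}=e^{n\lambda(s)+\psi(s)}\bigl(1+O(\varepsilon_n)\bigr)
\end{equation}
uniformly on a complex neighborhood of $s=0$. Assume that $\lambda$ and $\psi$ are holomorphic and vanish at $0$, that $\lambda''(0)>0$, and that $\varepsilon_n\to0$. Then
\[
 \Var(Y_n)=n\lambda''(0)+\psi''(0)+O(\varepsilon_n),
\]
and the distribution function of $(Y_n-\mathbb EY_n)/\sqrt{\Var(Y_n)}$ is $\Phi+O(n^{-1/2}+\varepsilon_n)$, uniformly on $\mathbb R$.
\end{theorem}

\section{Poincar\'e series and rooted graphs}\label{sec:series}
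Let $P^H_n(q)$ and $P^L_n(q)$ be the Poincar\'e polynomials of $\Mbar_{g,n}$ and $\Mbar_{g,0|n}$, and put
\[
 H(z)=\sum_{n\ge1}P_n^H(q)\frac{z^n}{n!},\qquad L(w)=\sum_{n\ge1}P_n^L(q)\frac{w^n}{n!}.
\]
The parameter $q$ is suppressed, and a prime denotes the derivative in the displayed variable. In this section we describe $H$ and $L$ in terms of two entire functions of $(w,t)$:
\begin{gather}
 W(w)=\sum_{r\ge1}(t-1)^{r-1}\frac{w^r}{r!}=\frac{e^{(t-1)w}-1}{t-1},\label{eq:W}\\
 R(w)=\frac{t^2(e^w-1)-(e^{tw}-1)}{t(t-1)}=w-\sum_{k\ge3}(t+\cdots+t^{k-2})\frac{w^k}{k!}.\label{eq:R}
\end{gather}
They are related by $R'(w)=e^w(1-W(w))$.

\subsection{Strata of the light space}
Let $G$ be the dual graph of a connected nodal curve of genus $g$ with $n\ge1$ smooth, possibly coincident, marked points. Each vertex $v$ has a genus $g_v$, a number $d_v$ of half-edges, and a set of $r_v$ labels. Hassett's condition $2g_v-2+d_v+r_v/n>0$ for the curve to be light is equivalent to
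\begin{equation}\label{eq:stability}
 2g_v-2+d_v\ge0,\qquad\text{with $r_v\ge1$ in case of equality.}
\end{equation}
Let $\M_{h,d|r}$ parametrize smooth curves of genus $h$ with $d$ distinct ordered points and $r$ further labeled points, which avoid the first $d$ but may coincide with one another. As for stable curves \cite[Chapter~XII, \S10]{ACG}, normalization identifies the locus of light curves with dual graph $G$ with
\begin{equation}\label{eq:stratum}
 S_G=\Bigl[\,\prod_v\M_{g_v,d_v|r_v}\Big/\Aut G\Bigr].
\end{equation}
Automorphisms act on half-edges, preserve genera, and fix every vertex that carries a label.

\begin{lemma}\label{lem:bound}
If $2h-2+d\ge0$, there is a constant $C$ such that $b_c(\M_{h,d|r})\le C^r$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Level structures provide a finite \'etale cover of $\M_{h,d|1}=\M_{h,d+1}$ by a smooth variety $S$ \cite[Chapter~XVI]{ACG}. This variety is homotopy equivalent to a finite CW complex, say with $c$ cells. The pullback $X\to S$ of $\M_{h,d|r}\to\M_{h,d|1}$ is a topological bundle with fiber $F^{r-1}$, where $F$ is a surface of genus $h$ with $d$ punctures. Computing the Leray--Serre spectral sequence with cellular cochains bounds the total Betti number of $X$ by $c\,(2h+d+2)^{r-1}$. That number equals $b_c(X)$ by Poincar\'e duality, and $b_c(\M_{h,d|r})\le b_c(X)$ by transfer.
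\end{proof}

\subsection{Passing from light to heavy}

\begin{proposition}[\cite{KSY}]\label{prop:substitution}
As formal power series, $L(w)=H(R(w))$.
\end{proposition}

\begin{proof}
Let $N_k\subset\Mbar_{g,0|k}$ be the locus where the markings are distinct. By \eqref{eq:stability}, it is also the locus of curves without rational tails in $\Mbar_{g,k}$. Put
\[
 N(x)=\sum_{k\ge1}P(N_k)\frac{x^k}{k!},\qquad \varphi(z)=z+\sum_{n\ge2}P(\Mbar_{0,n+1})\frac{z^n}{n!}.
\]
Stratify the light space by the partition of the labels into coincident groups. Stratify the heavy space by the partition whose blocks are the label sets of the maximal rational tails, together with singletons. This gives
\[
 L(w)=N(e^w-1),\qquad H(z)=N(\varphi(z)).
\]
In genus zero, cutting a curve at the nodes of the component that carries the last marking gives
\[
 \varphi=z+\sum_{k\ge2}P(\M_{0,k+1})\frac{\varphi^k}{k!},\qquad P(\M_{0,k+1})=\prod_{i=2}^{k-1}(t-i).
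\]
By the binomial theorem,
\[
 z=\varphi-\frac{(1+\varphi)^t-1-t\varphi}{t(t-1)}=R\bigl(\log(1+\varphi)\bigr).
\]
Thus $\varphi(R(w))=e^w-1$, and the claim follows.
\end{proof}

\subsection{The pole of order \texorpdfstring{$3g-2$}{3g-2}}
From now on, $m=3g-2$.

\begin{proposition}\label{prop:pole}
There are entire functions $B_0,\ldots,B_m$ of $(w,q)$ such that
\[
 L'(w)=\sum_{j=0}^m\frac{B_j(w)}{(1-W(w))^j},\qquad
 B_m(w)=\kappa_g\,e^{(t-1)w}\,e^{(2g-2)(t-2)w}\,W(w)^{2m}.
\]
\end{proposition}

\begin{proof}
We have $L'(w)=\sum_GP(S_G)\,w^{n-1}/(n-1)!$, where $G$ runs over the isomorphism classes of graphs satisfying \eqref{eq:stability} and $n$ is the number of labels of $G$. This is an exponential generating series in the labels $2,\ldots,n$.

Call the vertex carrying the label $1$ the \emph{root}. A \emph{bead} is any other vertex with $(g_v,d_v)=(0,2)$. By \eqref{eq:stability} each bead carries a label, so it is fixed by $\Aut G$. Since $\M_{0,2|r}\cong(\mathbb C^*)^{r-1}$, the generating series of one bead is $W$.

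No cycle of $G$, including a loop or a double edge, consists only of beads, because $G$ is connected and contains the root. We can therefore suppress all beads and erase the labels $2,\ldots,n$. The result is a stable graph $\Lambda$ of genus $g$ with one leg, along whose edges the beads are strung. There are finitely many such $\Lambda$. Each has at most $m=\dim\Mbar_{g,1}$ edges, with equality exactly when all its vertices are rational and trivalent.

A bead is \emph{inner} if both of its neighbors are beads. We call $G$ \emph{short} if it has no inner bead, that is, if each edge of $\Lambda$ carries at most two beads. A \emph{slot} of a short graph is an edge joining two beads. There is at most one slot on each edge of $\Lambda$. For $0\le j\le m$, define
\[
 B_j(w)=\sum_{G\text{ short with $j$ slots}}P(S_G)\frac{w^{n-1}}{(n-1)!}.
\]

\begin{center}
\begin{tikzpicture}[line width=0.6pt,
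 corev/.style={rectangle,draw,fill=white,inner sep=0pt,minimum size=7pt},
 endb/.style={circle,fill,inner sep=0pt,minimum size=6pt},
 innb/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6pt}]
 \draw (0,0)--(4.8,0);
 \node[corev] at (0,0) {}; \node[corev] at (4.8,0) {};
 \node[endb] at (0.8,0) {}; \node[endb] at (4,0) {};
 \node[innb] at (1.6,0) {}; \node[innb] at (2.4,0) {}; \node[innb] at (3.2,0) {};
 \node at (2.4,-0.5) {\small inner beads};
 \draw[->] (5.5,0)--(6.5,0);
 \draw (7.2,0)--(10,0);
 \node[corev] at (7.2,0) {}; \node[corev] at (10,0) {};
 \node[endb] at (8,0) {}; \node[endb] at (9.2,0) {};
 \node at (8.6,-0.5) {\small slot};
\end{tikzpicture}
\end{center}

\emph{The decomposition.} Removing the inner beads of $G$, together with their labels, leaves a short graph $G_0$. The two ends of a slot of $G_0$ are distinguished by their labels. Hence specifying $G$ is the same as specifying $G_0$ and, for each slot, a possibly empty sequence of labeled beads to be inserted into it.

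An edge joining two beads is the only edge between them, and both of its ends are fixed. So every automorphism of $G$ or of $G_0$ fixes both halves of each such edge. It follows that $\Aut G=\Aut G_0$, and that this group acts trivially on the factors of \eqref{eq:stratum} belonging to inner beads. Therefore
\[
 S_G\cong S_{G_0}\times\prod_{v\text{ inner}}(\mathbb C^*)^{r_v-1}.
\]
By the product rule for exponential generating series, each slot contributes $\sum_{i\ge0}W^i=(1-W)^{-1}$. This proves the formula for $L'$.

\emph{Convergence.} A short graph is determined by one of finitely many unlabeled graphs and a map from $\{1,\ldots,n\}$ to its vertices. So there are at most $C_1^n$ short graphs with $n$ labels. For each of them, \eqref{eq:crude}, \eqref{eq:stratum} and Lemma~\ref{lem:bound} give $|P(S_G)|\le C_2^n\max(1,|t|)^{d_n}$. Here $C_1$ and $C_2$ depend only on $g$. The series $B_j$ thus converges uniformly on compact subsets of $\mathbb C^2$.

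\emph{The top coefficient.} A short graph has $m$ slots exactly when $\Lambda$ is rational and trivalent and each of its $m$ edges carries two beads. The root then contributes $\sum_{r\ge0}P(\M_{0,2|r+1})w^r/r!=e^{(t-1)w}$. Each of the other $2g-2$ vertices of $\Lambda$ contributes $\sum_{r\ge0}P(\M_{0,3|r})w^r/r!=e^{(t-2)w}$, and the beads contribute $W^{2m}$. The beads correspond bijectively to the half-edges of $\Lambda$, so only the identity of $\Aut\Lambda$ fixes them all. Hence $\Aut G$ is trivial, and each $G$ arises from exactly $|\Aut\Lambda|$ distributions of the labels. Dividing by $|\Aut\Lambda|$ and summing over $\Lambda$ gives $B_m$.
\end{proof}

\begin{remark}\label{rem:constants}
For $g=1$ the only trivalent $\Lambda$ is a loop with a leg, so $\kappa_1=1/2$. For $g\ge2$, deleting the leg and suppressing its vertex turns $\Lambda$ into a trivalent graph without legs, in which one of the $3g-3$ edges is distinguished. This correspondence is bijective and preserves automorphism groups. Thus $\kappa_g=(3g-3)c_g$, where $c_g$ is the weighted number of trivalent graphs used in \cite{CK}. Together with $e^{(t-2)\tau}=te^{-\tau}$, this shows that \eqref{eq:constants} agrees with \cite[Theorem~4.1]{CK}.
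\end{remark}

\section{Residues and Gaussian limits}\label{sec:clt}
We now extract coefficients. Substituting $z=R(w)$ in the residue of $H'(z)z^{-n}\,dz$ at the origin and using Proposition~\ref{prop:substitution}, we can write both Poincar\'e polynomials in the same form:
\begin{equation}\label{eq:residues}
 \frac{P_n^L(q)}{(n-1)!}=\Res_{w=0}\frac{L'(w)}{w^n},\qquad
 \frac{P_n^H(q)}{(n-1)!}=\Res_{w=0}\frac{L'(w)}{R(w)^n}.
\end{equation}

\subsection{Asymptotics of the Poincar\'e polynomials}
For $t$ near $1$, the identity $e^{(t-1)\tau}=t$ gives
\begin{equation}\label{eq:values}
 W(\tau)=1,\quad W'(\tau)=t,\qquad R(\tau)=\rho,\quad R'(\tau)=0,\quad R''(\tau)=-te^\tau.
\end{equation}
Let $D$ be the closed disc $|w|\le3/2$. We take $t$ so close to $1$ that $|\tau|\le5/4$.

\begin{lemma}\label{lem:R}
There is $c>0$ such that the following hold for all $t$ in a neighborhood of $1$.
\begin{enumerate}
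\item On $D$ we have $1-R/\rho=y^2$, where $y$ is holomorphic in $(w,t)$ and $y(0)=1$. The only zero of $y$ in $D$ is $\tau$, and $y'(\tau)=-\bigl(te^\tau/(2\rho)\bigr)^{1/2}$.
\item The function $R(w)/w$ has no zero with $|w|\le|\tau|$, and $|R(\tau e^{i\theta})|\ge|\rho|\,e^{c\theta^2}$ for $|\theta|\le\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:values}, $Q=(1-R/\rho)/(\tau-w)^2$ is holomorphic in $(w,t)$, and $Q(\tau)=te^\tau/(2\rho)$. At $t=1$ we have $R'(w)=(1-w)e^w$, so
\[
 Q(w)=\frac e{e-2}\int_0^1xe^{x(w-1)}\,dx.
\]
This has positive real part on $D$, because $3/2<\pi/2$. By compactness, $\operatorname{Re}Q>0$ on $D$ for all $t$ near $1$. Take $y=(\tau-w)\sqrt Q$ with the principal square root.

(2) Let $t=1$ first. Since $\sum_{k\ge3}(k-2)/k!=3-e$, formula \eqref{eq:R} gives
\[
 \operatorname{Re}\frac{R(w)}w=e-2+\sum_{k\ge3}\frac{k-2}{k!}\bigl(1-\operatorname{Re}w^{k-1}\bigr).
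\]
Every summand is nonnegative for $|w|\le1$. This proves the first assertion at $t=1$, and by compactness for $t$ near $1$. Keeping only the terms $k=3,4$, we also find at $t=1$ that
\begin{equation}\label{eq:circle}
 |R(e^{i\theta})|\ge e-2+\frac{1-\cos2\theta}6+\frac{1-\cos3\theta}{12}.
\end{equation}
The smooth function $F(\theta,t)=\log|R(\tau e^{i\theta})/\rho|$ satisfies $F=\partial_\theta F=0$ at $\theta=0$, by \eqref{eq:values}. Hence $F/\theta^2$ extends to a continuous function of $(\theta,t)$. By \eqref{eq:circle}, this extension is positive on $[-\pi,\pi]\times\{1\}$, including at $\theta=0$. It is therefore at least some $c>0$ for all $t$ near $1$.
\end{proof}

\begin{theorem}\label{thm:coefficients}
Uniformly for all complex $q$ such that $t=q^2$ lies in a small neighborhood of $1$,
\begin{align*}
 P^L_n(q)&=A_g(t)\,n!\,n^{3g-4}\,\tau^{-n}\bigl(1+O(n^{-1})\bigr),\\
 P^H_n(q)&=C_g(t)\,n!\,n^{\frac{3g-5}2}\rho^{-n}\bigl(1+O(n^{-1/2})\bigr).
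\end{align*}
\end{theorem}

Note that $q$ may be near $1$ or near $-1$, and that the main terms depend only on $t$.

\begin{proof}
Set $(Z,\zeta,\ell)=(w,\tau,1)$ in the light case and $(Z,\zeta,\ell)=(R(w),\rho,2)$ in the heavy case. Let $y=(1-Z/\zeta)^{1/\ell}$, with the square root chosen as in Lemma~\ref{lem:R}. In both cases $y$ is holomorphic on $D$, and its only zero there is a simple one at $\tau$. Put $\alpha=-y'(\tau)$, which equals $1/\tau$ or $(te^\tau/(2\rho))^{1/2}$, respectively.

\emph{Subtracting the pole.} The holomorphic function $(1-W)/(\tau-w)$ is identically $1$ at $t=1$, so it has no zero in $D$ for $t$ near $1$. By Proposition~\ref{prop:pole} and \eqref{eq:values}, $(\tau-w)^mL'(w)$ is holomorphic on $D$, and its value at $\tau$ is
\[
 b=t^{-m}B_m(\tau)=\kappa_g\,(te^{2\tau})^{1-g}.
\]
For $j\ge1$, the only pole of $-y'/y^j$ in $D$ is at $\tau$, with leading term $\alpha^{1-j}(\tau-w)^{-j}$. Removing the pole of $L'$ one order at a time, we obtain
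\begin{equation}\label{eq:polar}
 L'(w)=\sum_{j=1}^ma_j\frac{-y'(w)}{y(w)^j}+E(w),\qquad a_m=b\,\alpha^{m-1}.
\end{equation}
The $a_j$ are holomorphic in $q$, and $E$ is holomorphic in $(w,q)$ for $w\in D$. After shrinking the neighborhood of $t=1$, they are all uniformly bounded, and $a_m$ is bounded away from zero. We insert \eqref{eq:polar} into \eqref{eq:residues}.

\emph{The polar terms.} In the coordinate $z=Z(w)$ at the origin we have $y=(1-z/\zeta)^{1/\ell}$. With $\beta=(j-1)/\ell$, it follows that
\[
 \Res_{w=0}\frac{-y'}{y^jZ^n}
 =\Res_{z=0}\frac{(1-z/\zeta)^{-1-\beta}}{\ell\,\zeta\,z^n}
 =\frac{\zeta^{-n}}\ell\binom{n-1+\beta}{n-1}
 =\frac{\zeta^{-n}n^{\beta}}{\ell\,\Gamma(1+\beta)}\bigl(1+O(n^{-1})\bigr).
\]

\emph{The remainder.} We claim that $\Res_{w=0}EZ^{-n}=O(|\zeta|^{-n}n^{-1/\ell})$. In the light case, integration over $|w|=3/2$ gives the stronger bound $O((2/3)^n)$. In the heavy case, Lemma~\ref{lem:R}(2) allows us to integrate over $|w|=|\tau|$, and it bounds the residue by a constant times
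\[
 |\rho|^{-n}\int_{-\pi}^{\pi}e^{-cn\theta^2}\,d\theta=O\bigl(|\rho|^{-n}n^{-1/2}\bigr).
\]

The remainder and the terms with $j<m$ are thus smaller than the term $j=m$ by a factor $O(n^{-1/\ell})$. Since $m-1=3g-3$,
\[
 \frac{P^J_n(q)}{(n-1)!}=\frac{b\,\alpha^{3g-3}}{\ell\,\Gamma\bigl(1+\frac{3g-3}\ell\bigr)}\,n^{\frac{3g-3}\ell}\,\zeta^{-n}\bigl(1+O(n^{-1/\ell})\bigr).
\]
The first factor on the right is $A_g(t)$ for $\ell=1$ and $C_g(t)$ for $\ell=2$.
\end{proof}

\subsection{The central limit theorem}\label{subsec:clt}

\begin{proof}[Proof of Theorem~\ref{main:clt}]
Let $\widetilde X_n^J$ take the value $j$ with probability proportional to $b_j$. Its mean is $d_n$, by Poincar\'e duality. With $q=e^{s/2}$ and $t=e^s$,
\[
 \mathbb E\,e^{sX^J_n}=\frac{P_n^J(q)+P_n^J(-q)}{P_n^J(1)+P_n^J(-1)},\qquad
 \mathbb E\,e^{s\widetilde X^J_n/2}=\frac{P_n^J(q)}{P_n^J(1)}.
\]
By Theorem~\ref{thm:coefficients}, both expressions equal $e^{n\lambda_J(s)+\psi_J(s)}(1+O(\varepsilon_n))$. Here $\varepsilon_n=n^{-1}$ for $J=L$ and $\varepsilon_n=n^{-1/2}$ for $J=H$, and by \eqref{eq:constants},
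\begin{align*}
 \lambda_L&=-\log\tau,&\psi_L&=(g-1)\bigl(3\lambda_L-s-2(\tau-1)\bigr),\\
 \lambda_H&=-\log\frac\rho{e-2},&\psi_H&=\frac{g-1}2\bigl(3\lambda_H+s-(\tau-1)\bigr).
\end{align*}
We have $\tau=s/(e^s-1)=1-s/2+s^2/12+O(s^4)$, and therefore
\[
 e^{s/2}\rho=e^{\tau+s/2}-2\cosh\frac s2=(e-2)-\frac{3-e}{12}s^2+O(s^4).
\]
This gives $\lambda_L''(0)=1/12$ and $\lambda_H''(0)=\nu$, both positive, and then
\[
 \psi_L''(0)=(g-1)\Bigl(\frac14-\frac13\Bigr)=-\frac{g-1}{12},\qquad
 \psi_H''(0)=\frac{g-1}2\Bigl(3\nu-\frac16\Bigr)=\frac{(g-1)(11-4e)}{12(e-2)}.
\]
Theorem~\ref{thm:hwang} now yields the assertions about $X_n^J$. It applies to $\widetilde X_n^J$ with the functions $\lambda_J(2s)$ and $\psi_J(2s)$, whose second derivatives at $0$ are four times as large.
\end{proof}

\subsection{Euler characteristics}

\begin{proof}[Proof of Corollary~\ref{main:euler}]
The two Euler characteristics are $P_n^L(-1)$ and $P_n^H(-1)$. Divide the estimates of Theorem~\ref{thm:coefficients} at $q=-1$ and evaluate \eqref{eq:constants} at $t=1$.
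\end{proof}

\section{Local limits}\label{sec:local}
To estimate a single Betti number we also need a bound on the rest of the circle $|t|=1$. This bound, which is \cite[Proposition~5.2]{CK}, can be read off from the same residues. The standard Fourier argument then applies.

\begin{lemma}\label{lem:decay}
For $J\in\{H,L\}$ and $0<\delta<\pi$, the function $\mathbb E\,e^{i\theta X_n^J}$ is exponentially small in $n$, uniformly for $\delta\le|\theta|\le\pi$.
\end{lemma}

\begin{proof}
Let $t=e^{i\theta}$ and $q=\pm e^{i\theta/2}$. The zeros of $1-W$ are the points $i(\theta+2\pi k)/(t-1)$ with $k\in\mathbb Z$, and their moduli are at least $\delta/(2\sin(\delta/2))>1$. By Proposition~\ref{prop:pole}, $L'$ is holomorphic and uniformly bounded on a fixed disc $|w|\le r_L$ with $r_L>1$. For $|w|\le1$, bound the term $k=4$ of \eqref{eq:R} using $|t+t^2|\le2\cos(\delta/2)$, and bound the other terms trivially. This gives
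\[
 \Bigl|\frac{R(w)}w\Bigr|\ge r_H:=e-2+\frac{1-\cos(\delta/2)}{12}.
\]
Computing the residues \eqref{eq:residues} on $|w|=r_L$ and on $|w|=1$, respectively, we get $P_n^J(q)=O(n!\,r_J^{-n})$. Since $r_L>1$ and $r_H>e-2$, this is exponentially smaller than $P_n^J(1)+P_n^J(-1)$, by Theorem~\ref{thm:coefficients}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:betti}]
Put $v=\lambda_J''(0)$ and $f_n(\theta)=\mathbb E\,e^{i\theta(X_n^J-d_n/2)}$. By Section~\ref{subsec:clt}, for large $n$ the logarithm of $f_n$ that vanishes at $0$ is holomorphic and $O(n)$ on a fixed disc. It is even, by Poincar\'e duality. Since $\Var(X_n^J)=vn+O(1)$, Cauchy's estimates give
\[
 \log f_n(\theta)=-\frac{vn\theta^2}2+O(\theta^2+n\theta^4)
\]
for small real $\theta$. Choose $\delta$ so that, for $|\theta|\le\delta$ and large $n$, the error term is at most $vn\theta^2/4$ in absolute value. On this interval,
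\[
 f_n(\theta)=e^{-vn\theta^2/2}+O\bigl((\theta^2+n\theta^4)e^{-vn\theta^2/4}\bigr),
\]
and the error integrates to $O(n^{-3/2})$. The range $|\theta|\ge\delta$ contributes an exponentially small amount, both to the Gaussian integral and, by Lemma~\ref{lem:decay}, to the integral below. With $x=k-d_n/2$, we conclude that
\[
 \mathbb P(X_n^J=k)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ix\theta}f_n(\theta)\,d\theta
 =\frac{e^{-x^2/(2vn)}+O(n^{-1})}{\sqrt{2\pi vn}},
\]
uniformly in $k$. Multiplying by the even Betti total $\frac12\bigl(P_n^J(1)+P_n^J(-1)\bigr)$, as estimated in Theorem~\ref{thm:coefficients}, gives both formulas.
\end{proof}

\end{document}
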